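\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\Zl}{\widetilde{\mathfrak Z}}
\newcommand{\Pa}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\U}{\mathbf U}
\newcommand{\Uq}{\mathbf U_q(\mathfrak g)}
\newcommand{\Uli}{\mathbf U^{\Z}_q(\mathbf L\mathfrak g)}
\newcommand{\cV}{\mathcal V}
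\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\DD}{\Delta^{\mathrm D}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Quiver varieties and tensor products beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\g$ of type $ADE$, Nakajima identified the equivariant $K$-homology
of a lagrangian subvariety $\Zl$ of a quiver variety with a tensor product
of universal standard modules of the quantum loop algebra. We find all
indecomposable symmetric Kac-Moody Lie algebras for which this is true.
(1) Over $\Z[q,q^{-1}]$ it holds if and only if $\g$ is of finite or affine type.
(2) Over $\Q(q)$ it holds if and only if $\g$ is simply-laced or of type $A_1^{(1)}$.
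In the affine case we construct a coassociative comultiplication over the
divided power form. In the negative cases we show that no choice of
comultiplication works.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a symmetric Kac-Moody Lie algebra, whose graph we always assume
connected. Let $\Uli$ be the form of its quantum loop algebra generated by
divided powers. By \cite{Na-qaff}, it acts on the equivariant $K$-homology
$M(\bw)$ of the lagrangian subvariety $\La(\bw)$ of the quiver variety
$\M(\bw)$. This is the \emph{universal standard module}. For
$\bw=\bw^1+\dots+\bw^N$, Nakajima \cite{Na-tensor} introduced a larger
lagrangian subvariety $\Zl$. He showed that its top homology and its set of
irreducible components are tensor products for every $\g$. For $\g$ of type
$ADE$ he proved moreover that
\begin{equation}\tag{$*$}
 K^{H_\bw\times\C^*}(\Zl)\cong M(\bw^1)\otimes\dots\otimes M(\bw^N)
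\end{equation}
as modules over $\Uli$ and over the representation ring of the torus
$H_\bw\times\C^*$. The remark closing \cite[\S6]{Na-tensor} suggests that
$(*)$ should extend to all $\g$ once a comultiplication is available.

In this article we determine the exact range of $(*)$.
\begin{enumerate}
\item There is a comultiplication for which $(*)$ holds over $\Z[q,q^{-1}]$
if and only if $\g$ is of finite or affine type. In these cases it can be
taken coassociative, and equal to the usual one on $\Uq$.
(Theorems~\ref{thm:affine}, \ref{thm:negative}, \ref{thm:general})
\item There is a comultiplication for which $(*)$ holds over $\Q(q)$ if and
only if the graph has no multiple edge or is of type $A_1^{(1)}$.
(Theorems~\ref{thm:affine}, \ref{thm:field}, \ref{thm:negative}, \ref{thm:general})
\end{enumerate}
Thus $(*)$ extends to quantum toroidal algebras, roots of unity included,
and is false for every indefinite $\g$. As an application, the factorization
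of standard modules due to Varagnolo-Vasserot \cite{VV} extends to affine
$\g$ (Corollary~\ref{cor:VV}).

Outside finite type a comultiplication involves infinite sums. In the spirit
of \cite{GNW}, we let it take values in a completion consisting of operators
on tensor products of modules (Definition~\ref{def:P}). The requirement is
weak, so the negative statements exclude every comultiplication in the usual
sense. We do not study whether our comultiplication lifts to a completed
tensor square of the abstract algebra, and we prove coassociativity only for
finite and affine type.

Comultiplications beyond finite type have been studied by several authors.
Guay-Nakajima-Wendlandt \cite{GNW} constructed one for affine Yangians, and
Nakajima \cite{Na-II} for convolution algebras in homology. Over a field,
Laurie \cite{Laurie} constructed one for quantum toroidal algebras, and
Negu\c t \cite{Ne2} for all quantum loop algebras whose halves are shuffle
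algebras. So the positive half of (2) is close to known results. We include
a direct proof, because it shows where the obstruction lies.
Stable envelopes \cite{MO,Ok,OS} define a comultiplication on the
Maulik-Okounkov quantum loop group. Negu\c t \cite{Ne1} computed it on
$e_{k,0},f_{k,0}$, and Zhu \cite{Zhu1} identified the integral form of that
algebra with a double of two $K$-theoretic Hall algebras. This form is in
general larger than the one generated by divided powers. To our knowledge,
the integral statement in affine type and all the negative statements are new.

The isomorphism in $(*)$ is a stable envelope in all but normalization. We
construct it by division with remainder, which is the rank one case of the
procedure in \cite{Ok2}. Comparing fixed point localization with Drinfeld's
comultiplication goes back to \cite{VV}. Passing from Drinfeld's
comultiplication to the usual one by a triangular twist goes back to
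\cite{KT}; see also \cite{GTLW}. Slopes and wall-crossing operators are taken
from \cite{OS}, and the generic wall-crossing operators in finite type are
known to be of type $\mathfrak{sl}_2$ (see \cite{Zhu2}).
Our main step is a reflection formula (Proposition~\ref{prop:refl}), which
shows that the operator attached to a real wall is defined over $\Uli$.
In affine type one can then reach every Drinfeld generator without crossing
an imaginary wall. The counterexamples come from a Jordan block in the
$K$-homology of a subvariety of $T^*\PP^1$.

\section{Preliminaries (I) -- algebraic part}

\subsection{Quantum loop algebra}
We follow the notation of \cite[\S1]{Na-tensor}. The vertex set is $I$, the
root lattice is $Q\supset Q^+$, and $\hgt$ is the height. Put $K_k=q^{h_k}$.
The algebra $\Uli$ is generated by $e_{k,r}^{(n)}$, $f_{k,r}^{(n)}$ and $q^h$.
It contains the coefficients of the series
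$\psi_k^\pm(z)=\sum_{m\ge0}\psi^\pm_{k,\pm m}z^{\mp m}$ and $p_k^\pm(z)$
\cite{CP}. The currents $e_k(z)=\sum e_{k,r}z^{-r}$ and
$f_k(z)=\sum f_{k,r}z^{-r}$ satisfy
\begin{equation}\label{eq:rel}
\begin{gathered}
{}[e_k(z),f_l(w)]=\delta_{kl}\,\delta(z/w)\,
   \frac{\psi_k^+(z)-\psi_k^-(z)}{q-q^{-1}},\\
\psi_k^\pm(z)f_l(w)=g_{kl}(z/w)f_l(w)\psi_k^\pm(z),\qquad
\psi_k^\pm(z)e_l(w)=g_{kl}(z/w)^{-1}e_l(w)\psi^\pm_k(z),
\end{gathered}
\end{equation}
with rational functions $g_{kl}(x)=g_{lk}(x^{-1})^{-1}$. We also need the relation
\begin{equation}\label{eq:ff}
 f_{k,0}f_{k,-1}=q^{-2}f_{k,-1}f_{k,0}.
\end{equation}
The elements $e_k=e_{k,0}$, $f_k=f_{k,0}$, $q^h$ satisfy the relations of
$\Uq$, on which we use the comultiplication
\[
 \Delta_\g(e_k)=e_k\otimes K_k^{-1}+1\otimes e_k,\qquad
 \Delta_\g(f_k)=f_k\otimes1+K_k\otimes f_k.
\]
Replacing $K_k$ by $K_k^{-1}$ in these formulas defines $\overline\Delta_\g$.

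\subsection{Rank one}
Put
\[
 \Theta_k=\sum_{n\ge0}q^{n(n-1)/2}\prod_{a=1}^n(q^a-q^{-a})\;
 e_k^{(n)}\otimes f_k^{(n)}.
\]
By \cite[4.1, 5.3]{Lu}, translated to our comultiplication, the following
hold on tensor products of integrable modules. Here $T_k$ is a suitable one
of Lusztig's braid group operators.
\begin{equation}\label{eq:theta}
 \Delta_\g(x)\Theta_k=\Theta_k\overline\Delta_\g(x)\quad(x=e_k,f_k),\qquad
 \Delta_\g(T_k)=\Theta_k(T_k\otimes T_k).
\end{equation}
The second formula gives
\begin{equation}\label{eq:cocycle}
 (\Delta_\g\otimes1)(\Theta_k)\,(\Theta_k\otimes1)
 =(1\otimes\Delta_\g)(\Theta_k)\,(1\otimes\Theta_k).
\end{equation}

\begin{Lemma}\label{lem:sl2}
Let $X$ be an endomorphism of an integrable $\mathbf U_q(\mathfrak{sl}_2)$-module
over a field containing $\Q(q)$. If $X$ commutes with $f$ and raises weights
by $2n>0$, then $X=0$.
\end{Lemma}

\begin{proof}
For a highest weight vector $v$ of weight $d$ we have $f^{d+1}Xv=0$.
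Since $f^{d+2n}$ is injective in weight $d+2n$, we get $Xv=0$.
Such vectors generate the module under $f$.
\end{proof}

\subsection{Drinfeld's comultiplication}
Take two modules with finite dimensional weight spaces over a field, and let
$u$ be a variable. The formulas
\begin{equation}\label{eq:drinfeld}
\begin{split}
 \DD(e_{k,r})&=1\otimes e_{k,r}+\sum_{m\ge0}u^{r+m}e_{k,r+m}\otimes\psi^-_{k,-m},\\
 \DD(f_{k,r})&=u^rf_{k,r}\otimes1+\sum_{m\ge0}u^m\psi^+_{k,m}\otimes f_{k,r-m},\\
 \DD(\psi_k^\pm(z))&=\psi_k^\pm(z/u)\otimes\psi_k^\pm(z)
\end{split}
\end{equation}
preserve the relations \eqref{eq:rel}. The two series are the expansions at
$u=0$ of rational functions. Their expansions at $u=\infty$ are obtained by
exchanging $\psi^+$ with $\psi^-$ and $m$ with $-m$ \cite{He,GTL}.
In particular, for $x=e_k,f_k$, the operator $\DD(x)$ takes the value
$\Delta_\g(x)$ at $u=0$ and $\overline\Delta_\g(x)$ at $u=\infty$.

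\section{Preliminaries (II) -- geometric part}

\subsection{Quiver varieties}
Points of $\M(\bv,\bw)$ are written $[B,i,j]$ as in \cite[\S2]{Na-tensor}.
Stability means that $\Ker j$ contains no nonzero $B$-invariant subspace.
The tautological bundles are $V,W$, the map to the affine quotient is $\pi$,
and $\La(\bv,\bw)=\pi^{-1}(0)$. We call $\bv$ the \emph{depth}.

Suppose $k$ and $l$ are joined by $b_{kl}$ edges. On the arrows from $k$ to
$l$, the function $m$ of \cite[2.7]{Na-qaff} takes the values
$b_{kl}-1,b_{kl}-3,\dots,1-b_{kl}$, and $m(\overline h)=-m(h)$.
Let $(q,t)\in(\C^*)^2$ act by
\[
 B_h\mapsto q\,t^{m(h)}B_h,\qquad i\mapsto qi,\qquad j\mapsto qj.
\]
The $\C^*$-action in $(*)$, to which all our theorems refer, is $t=q$.
For the proofs we put $T=\C^*$ if there is no multiple edge, so that $t$ acts
trivially, and $T=(\C^*)^2$ otherwise. We need the larger torus only for
$A_1^{(1)}$. The constructions recalled below use only
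$m(\overline h)=-m(h)$ and apply to it without change; see also \cite{Ne1}.

Except in \S\ref{sec:negative}, $K(\ )$ denotes $T\times H_\bw$-equivariant
$K$-homology, where $H_\bw$ is the maximal torus of $\prod_k\mathrm{GL}(W_k)$.
We write $R=R(T\times H_\bw)$, $\fR$ for its fraction field, and
$M(\bw)=K(\La(\bw))$. Let $\U$ be the $R(T)$-algebra of operators generated
by the divided powers and the $q^h$. We use the following facts.

\smallskip
(a) (\cite[\S7]{Na-qaff}, \cite[\S3]{Na-tensor})
In each depth, the groups $K(\La(\bw))$, $K(\Zl)$, $K(\M(\bw))$ are free of
finite rank and are compatible with restriction to $t=q$. The pairing between
$K(\La(\bw))$ and $K(\M(\bw))$ is perfect. The K\"unneth formula holds.

(b) (\cite[\S3]{Na-tensor})
For $W=W^1\oplus W^2$, the variety $\Zl$ is defined by two conditions. The
traces of all cycles in $B$ vanish, and every $jB_{h_n}\cdots B_{h_1}i$ with
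$n\ge0$ maps $W^1$ to $W^2$ and $W^2$ to $0$. It is a union of strata, which are
vector bundles over the $\La(\bv^1,\bw^1)\times\La(\bv^2,\bw^2)$. The closure
of a stratum meets only strata with smaller or equal $\bv^1$. The resulting
filtration of $K(\Zl)$ has the $K$-groups of the strata as graded pieces.

(c) (\cite[9.3.2, \S12]{Na-qaff})
The algebra acts through convolution by classes on $\M(\bw)\times_{\M_0}\M(\bw)$.
The operators $e_{k,r},f_{k,r}$ are given by line bundles
$\pm(q^{-1}V/V')^{r+s}\otimes\mathcal L$ on the Hecke correspondence $\Pa_k$,
which is smooth and lagrangian. The sign, $s$ and $\mathcal L$ are formed from
ranks and determinants of fixed linear combinations of tautological bundles.
They are therefore multiplicative under direct sums. Divided powers are given
in the same way by the correspondences $\Pa_k^{(n)}$. Finally
\[
 p_k^+(z)=\Wedge_{-1/z}C_k,\qquad
 \psi_k^\pm(z)=q^{\rank C_k}\left(\Wedge_{-1/qz}C_k\big/\Wedge_{-q/z}C_k\right)^\pm,
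\]
where $C_k=W_k-(q+q^{-1})V_k+\sum_{l\ne k}[b_{kl}]_tV_l$ up to an overall
power of $q$.

(d) (\cite[12.3.2]{Na-qaff})
The module $M(\bw)$ is integrable. It is generated over $R$ by the class
$[0]$ of depth $0$ under the $f_{k,r}^{(n)}$.

\smallskip
A vector is \emph{singular} if all $e_{k,r}^{(n)}$ with $n>0$ kill it.
For $\lambda\in\Z^I$, let $\sigma_\lambda$ be multiplication by
$\prod_k\det(q^{-1}V_k)^{\lambda_k}$. Conjugation by $\sigma_\lambda$ sends
$e_{k,r}$ to $e_{k,r-\lambda_k}$ and $f_{k,r}$ to $f_{k,r+\lambda_k}$.

\begin{Lemma}\label{lem:basic}
\textup{(1)} After any base change, $K(\M(\bw))$ has no nonzero singular
vector of nonzero depth.

\textup{(2)} We have $M(\bw)_\fR=K(\Zl)_\fR=K(\M(\bw))_\fR$, and this module is simple.

\textup{(3)} The operators $\sigma_\lambda$ and $T_k$ normalize $\U$.
\end{Lemma}

\begin{proof}
(1) By (c), the transpose of $f_{k,r}^{(n)}$ is some $e_{k,r'}^{(n)}$ followed
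by multiplication by a signed line bundle. By (d), a singular vector of nonzero
depth is then orthogonal to $M(\bw)$. It vanishes by (a).

(2) The subgroup $t=1$ contracts the affine quotient to $0$. So all $T$-fixed
points lie in $\La(\bw)$, and the localization theorem gives the equalities.
Simplicity follows from (1) and (d).

(3) The claim for $\sigma_\lambda$ is clear. For each $\lambda$ with
$\lambda_k=0$, the elements $e_{l,\lambda_l},f_{l,-\lambda_l}$ $(l\in I)$ define an
integrable action of $\Uq$ with the same operator $T_k$. Lusztig's
automorphisms preserve divided power forms \cite[37.1, 41.1]{Lu}. This treats
the generators with $l\ne k$. Those with $l=k$ generate a quotient of the
divided power form of $\mathbf U'_q(\widehat{\mathfrak{sl}}_2)$
(\cite{Beck}, \cite[\S1.4]{Na-tensor}), and the same result applies.
\end{proof}

\begin{Remark}
Part (2) fails for the action $t=q$ when there is a multiple edge. There are
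then fixed points outside $\La(\bw)$, and $M(\bw)\to K(\M(\bw))$ need not be
injective. See Lemma~\ref{lem:config}.
\end{Remark}

\subsection{The tensor product property}
Let $A$ be $\Z[q,q^{-1}]$ or $\Q(q)$. Take the action $t=q$, and denote
extension of scalars to $A$ by a subscript.

\begin{Definition}\label{def:P}
Let $\U_A\widehat\otimes\U_A$ be the algebra of those families of
endomorphisms of the modules $M(\bw^1)_A\otimes_AM(\bw^2)_A$ which agree, on
any given finite set of vectors, with some element of $\U_A\otimes_A\U_A$.
A \emph{comultiplication} is an algebra homomorphism
$\Delta\colon\Uli_A\to\U_A\widehat\otimes\U_A$ with $\Delta(q^h)=q^h\otimes q^h$.

We say that $(\mathrm P_A)$ holds if there is a comultiplication such that
\[
 M(\bw^1)_A\otimes_AM(\bw^2)_A\cong K(\Zl)_A
\]
as modules over $\Uli\otimes R(H_\bw)$, for all $\bw^1,\bw^2$.
\end{Definition}

We treat two factors until \S\ref{sec:general}.

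\section{The equivariant $K$-theory of $\Zl$}\label{sec:lattice}

Put $\cV=M(\bw^1)\otimes_{R(T)}M(\bw^2)=\bigoplus\cV_{\bv^1,\bv^2}$. An operator
has \emph{degree} $\beta$ if it maps each $\cV_{\bv^1,\bv^2}$ to
$\cV_{\bv^1-\beta,\bv^2+\beta}$. It is \emph{unipotent} if it has the form
$1+\sum_{\beta\in Q^+\setminus0}F_\beta$ with $F_\beta$ of degree $\beta$.

Let an additional $\C^*$ act on $W^1$ by a character $u$, and trivially on
$W^2$. Let $\cK$ be the $K$-homology of $\Zl$ for the enlarged torus, so that
$\cK/(u-1)\cK=K(\Zl)$. Let $\mathcal R$ be the ring obtained from $R[u^{\pm1}]$
by inverting all Laurent polynomials whose highest and lowest coefficients
are units. Its elements have expansions in $R((u))$ and in $R((u^{-1}))$.

\begin{Proposition}\label{prop:lattice}
There is a unique isomorphism $\iota\colon\cK\otimes\fR(u)\to\cV\otimes\fR(u)$
which sends $[0]$ to $[0]\otimes[0]$ and carries the action of $\U$ to $\DD$.
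There is a unipotent operator $F$ with entries in $\mathcal R$ such that
$\iota(\cK)=F\,\cV[u^{\pm1}]$.
\end{Proposition}

\begin{proof}
The vectors $[0]$ and $[0]\otimes[0]$ have the same eigenvalues for the
$\psi_k^\pm(z)$ and $q^h$. By \eqref{eq:rel}, these eigenvalues determine the
simple quotient of the submodule which such a vector generates. So
$\cK\otimes\fR(u)$, which is simple by Lemma~\ref{lem:basic}, is a subquotient
of $\cV\otimes\fR(u)$. The weight spaces have equal dimensions by (b).
This gives $\iota$.

The additional $\C^*$ has fixed locus $\M(\bw^1)\times\M(\bw^2)$. Write its
normal bundle as $N^+\oplus N^-$, where $N^+$ gives the fibers of the strata
of $\Zl$. Thus $N^+$ consists of the deformations by maps from $(V^1,W^1)$ to
$(V^2,W^2)$. Put $\mathbf e(N)=\Wedge_{-1}N^*$. Multiplication by
$\mathbf e(N^-)$ is a polynomial in $u$ or $u^{-1}$ with invertible extreme
coefficients, so it is invertible over $\mathcal R$. Let $\iota'$ be
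restriction with supports to the fixed locus, followed by $\mathbf e(N^-)^{-1}$.
Pull a class $y\in\cV_{\bv^1,\bv^2}$ back to its stratum and extend it to the
closure. Then $\iota'$ sends the result to $y$ plus terms with smaller $\bv^1$.
By (b), we get $\iota'(\cK)=F'\cV[u^{\pm1}]$ with $F'$ unipotent over $\mathcal R$.
It remains to show that $D=\iota\circ(\iota')^{-1}$ preserves each
$\cV_{\bv^1,\bv^2}[u^{\pm1}]$ and is invertible on it. Then $F=DF'D^{-1}$ works.

Both $\iota$ and $\iota'$ carry $\psi^\pm_k(z)$ to
$\psi^\pm_k(z/u)\otimes\psi^\pm_k(z)$, so $D$ commutes with the latter.
Its eigenvalues determine the character $uC_k^1+C_k^2$ on a component of the
torus fixed locus. The matrix expressing the $C_k$ in terms of the $V_l$ is
nondegenerate, as one sees by putting $t=1$ and letting $q\to\infty$. So the
eigenvalues determine $\bv^1$ and $\bv^2$, and $D$ preserves the bigrading.

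Next we compute the action transported by $\iota'$. The fixed locus of $\Pa_k$
has two parts, according to whether the modification $V'\subset V$ takes place
in $V^1$ or in $V^2$. Correspondingly $f_{k,r}=f'_{k,r}+f''_{k,r}$ and
$e_{k,r}=e'_{k,r}+e''_{k,r}$. Let $(x',x)$ be a point of the first part.
Then $V^2\subset V'$, so under a deformation of $x$ in $N^+_x$ the subspace $V'$
remains $B$-invariant and contains $\Ima i$. Also $V'$ has no deformation of
this weight. Hence $N^+_{\Pa}\cong N^+_x$. Since $\Pa_k$ is lagrangian,
$N^-_\Pa\cong N^-_{x'}$. By the localization formula \cite[5.11]{CG}, the kernel
of $f'_{k,r}$ is the restriction of the kernel of $f_{k,r}$ multiplied by
\[
 \frac{\mathbf e(N_x^+)\,\mathbf e(N^-_{x'})}{\mathbf e(N^+_\Pa)\,\mathbf e(N^-_\Pa)}=1.
\]
On the second part the roles of $N^+$ and $N^-$ are exchanged, and the
corresponding factor for $e''_{k,r}$ is again $1$. Now (c) gives the following.
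\begin{enumerate}
\item[(i)] $f'_{k,r}$ is $f_{k,r+s}\otimes\ell$ times a unit of $R[u^{\pm1}]$.
The integer $s$ and the line bundle $\ell$ depend only on $k,\bv^2,\bw^2$.
\item[(ii)] For $\bv^1=0$ we have $e''_{k,r}=c_k(1\otimes e_{k,r+s_k})$.
The unit $c_k$ and the integer $s_k$ depend only on $k$ and $\bw^1$.
\end{enumerate}
On $[0]\otimes M(\bw^2)$ put $D_0=\sigma_{(s_k)}\prod_kc_k^{v^2_k}$. By (ii) and
\eqref{eq:drinfeld}, $DD_0^{-1}$ commutes with all $1\otimes e_{k,r}$ and fixes
$[0]\otimes[0]$. By Lemma~\ref{lem:basic} it is the identity. This proves the
claim for $\bv^1=0$. For $\bv^1\ne0$, (i) and (d) show that
$\cV_{\bv^1,\bv^2}[u^{\pm1}]$ is the sum of the images of the lattices
$\cV_{\bv^1-n\alpha_k,\bv^2}[u^{\pm1}]$ under the $(f'_{k,r})^{(n)}$. The same is true
for the $f_{k,r}^{(n)}\otimes1$. Since $Df'_{k,r}D^{-1}=u^rf_{k,r}\otimes1$, the
claim follows by induction on $\bv^1$.
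\end{proof}

We identify $\cK$ with $\iota(\cK)$. A \emph{slope} is an element $p\in\R^I$,
paired with $Q$ by $\langle p,\alpha_k\rangle=p_k$. Let $\gamma_p$ act on
$\cV_{\bv^1,\bv^2}$ by $u^{\langle p,\bv^1\rangle}$. Conjugation by $\gamma_p$
multiplies an operator of degree $\beta$ by $u^{-\langle p,\beta\rangle}$.
We say that $F$ \emph{satisfies $(p+)$} if $\gamma_pF\gamma_p^{-1}$ tends to $1$
as $u\to0$ and is bounded as $u\to\infty$. Exchanging $0$ and $\infty$ defines
$(p-)$. Limits and bounds refer to orders in $u$. Each condition is preserved
by products and by inverses. We shall often use the following observation.
\begin{equation}\label{eq:liouville}
\parbox{0.82\textwidth}{If $X$ is a Laurent polynomial in $u$ and
$\gamma_pX\gamma_p^{-1}$ is bounded at $0$ and $\infty$, then
$\gamma_pX\gamma_p^{-1}$ is constant.}
\end{equation}

\begin{Proposition}\label{prop:stab}
For each $p$ and each sign there is a unique weight preserving operator
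$F^{p\pm}$ which satisfies $(p\pm)$ and $F^{p\pm}\cV[u^{\pm1}]=\cK$. It is unipotent.
\end{Proposition}

\begin{proof}
Let $\phi\in\mathcal R$ and $c\in\R$. Add the terms of degree $\le c$ in the
expansion of $\phi$ at $0$ to the terms of degree $>c$ in its expansion at
$\infty$. This gives $g\in R[u^{\pm1}]$ such that $\phi-g$ has order $>c$ at $0$
and degree $\le c$ at $\infty$. If $F$ is as in Proposition~\ref{prop:lattice}
and $G$ is unipotent over $R[u^{\pm1}]$, then $(FG)_\beta$ is $G_\beta$ plus terms
involving only the $G_{\beta'}$ with $\beta'<\beta$. So we can choose the $G_\beta$
inductively to make $FG$ satisfy $(p+)$. The other sign is similar.
Uniqueness follows by applying \eqref{eq:liouville} to the ratio of two solutions.
\end{proof}

Putting $u=1$ in the isomorphism $F^{p\pm}\colon\cV[u^{\pm1}]\to\cK$, we obtain
$R$-linear isomorphisms
\[
 \Phi^{p\pm}\colon M(\bw^1)\otimes_{R(T)}M(\bw^2)\xrightarrow{\ \cong\ }K(\Zl).
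\]
On $[0]\otimes M(\bw^2)$, each is the Thom isomorphism onto the closed stratum,
up to the factor $D_0$. For $x\in\U$ we define
\begin{equation}\label{eq:Delta}
 \Delta(x)=(\Phi^{0+})^{-1}\,x\,\Phi^{0+}.
\end{equation}
The question is whether $\Delta(x)$ can be expressed through $\U\otimes\U$.

\section{Change of slopes}

Put $\Theta^p=(\Phi^{p+})^{-1}\Phi^{p-}$ and
$Q_p=\{\beta\in Q\mid\langle p,\beta\rangle\in\Z\}$.

\begin{Lemma}\label{lem:slope}
\textup{(1)} $\Theta^p$ is unipotent, and $\Theta^p_\beta=0$ unless $\beta\in Q_p$.

\textup{(2)} For $\lambda\in\Z^I$ we have
$\Phi^{(p-\lambda)\pm}=\sigma_\lambda\Phi^{p\pm}(\sigma_\lambda\otimes\sigma_\lambda)^{-1}$.

\textup{(3)} If $p_k=0$, then $(F^{p+})^{-1}\DD(x)F^{p+}=\Delta_\g(x)$ for $x=e_k,f_k$.
\end{Lemma}

\begin{proof}
(1) Apply \eqref{eq:liouville} to $(F^{p+})^{-1}F^{p-}$. Its component of degree
$\beta$ is a multiple of $u^{\langle p,\beta\rangle}$, and is a Laurent polynomial.

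(2) The operator $\Sigma=\gamma_\lambda(\sigma_\lambda\otimes\sigma_\lambda)$ fixes
$[0]\otimes[0]$ and conjugates $\DD(f_{k,r})$ to $\DD(f_{k,r+\lambda_k})$. Hence it
is the operator $\sigma_\lambda$ of $\cK$. By uniqueness,
$\Sigma F^{p\pm}\Sigma^{-1}=F^{(p-\lambda)\pm}$.

(3) The left hand side is a Laurent polynomial, since $\cK$ is a $\U$-module.
The operator $\gamma_p$ commutes with $\DD(x)$, which is bounded at $0$ and
$\infty$. Apply \eqref{eq:liouville} and let $u\to0$.
\end{proof}

Let $F_k^{c\pm}$ be the sum of the components of $F^{p\pm}$ with degree in
$\Z\alpha_k$, where $p_k=c$. Taking this part is multiplicative on unipotent
operators. So any two of the $F_k^{c\pm}$ differ by a Laurent polynomial factor
on the right, and \eqref{eq:liouville} shows that the choice of $p$ does not
matter. Similarly $(F_k^{c\pm})^{-1}\DD(x)F_k^{c\pm}$ is a Laurent polynomial for
$x=e_{k,r},f_{k,r}$. By Lemma~\ref{lem:slope}(3),
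\begin{equation}\label{eq:rankone}
 (F_k^{0+})^{-1}\DD(x)F_k^{0+}=\Delta_\g(x)\qquad(x=e_k,f_k).
\end{equation}

\begin{Lemma}\label{lem:rankone}
We have $F_k^{0-}=F_k^{0+}\Theta_k$. Moreover $F_k^{c\pm}=F_k^{0+}$ for $0<c<1$,
and $F_k^{c\pm}=F_k^{0-}$ for $-1<c<0$.
\end{Lemma}

\begin{proof}
Suppose $X$ is unipotent with degrees in $\Z\alpha_k$, and commutes with
$u^rf_{k,r}\otimes1+Y$, where $Y$ preserves $\bv^1$. The lowest nonzero component
of $X-1$ would commute with $f_{k,r}\otimes1$. So $X=1$ by Lemma~\ref{lem:sl2}.

Let $E$ be the value of $F_k^{0+}$ at $\infty$. By \eqref{eq:rankone},
$E\Delta_\g(f_k)=\overline\Delta_\g(f_k)E$. By \eqref{eq:theta}, $\Theta_kE$
commutes with $\Delta_\g(f_k)$, so $E=\Theta_k^{-1}$. Thus $F_k^{0+}\Theta_k$
satisfies $(0-)$, which gives the first formula.

Consider the Laurent polynomial $(F_k^{0+})^{-1}\DD(f_{k,-1})F_k^{0+}$. Its polar
part at $0$ is $u^{-1}f_{k,-1}\otimes1$. Its value at $\infty$ is
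$\Theta_k(K_k^{-1}\otimes f_{k,-1})\Theta_k^{-1}$. By \eqref{eq:ff},
$K_k^{-1}\otimes f_{k,-1}$ commutes with $e_k\otimes f_k$. So the polynomial equals
\[
 u^{-1}f_{k,-1}\otimes1+K_k^{-1}\otimes f_{k,-1}.
\]
The operator $(F_k^{1-})^{-1}\DD(f_{k,-1})F_k^{1-}$ is given by the same formula:
apply \eqref{eq:liouville} with $p_k=1$ and let $u\to\infty$. By the first
paragraph, $F_k^{0+}=F_k^{1-}$. Hence the component of degree $n\alpha_k$ of this
operator has order $\ge n$ at $0$ and degree $\le0$ at $\infty$. So it satisfies
both conditions for every $0<c<1$. The last assertion follows by conjugating
with $\Sigma$.
\end{proof}

Let $s_k$ act on slopes by $\langle s_kp,s_k\beta\rangle=\langle p,\beta\rangle$.

\begin{Proposition}\label{prop:refl}
If $0<p_k<1$, then $\Phi^{(s_kp)\pm}=T_k\,\Phi^{p\pm}\,(T_k\otimes T_k)^{-1}$.
\end{Proposition}

\begin{proof}
Write $F^{p\pm}=F_k^{0+}G$. By Lemma~\ref{lem:rankone}, both $F_k^{0+}$ and $G$
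satisfy $(p\pm)$. The operator $T_k$ is built from divided powers, so
$\DD(T_k)$ is an automorphism of $\cK$. Hence
$F'=\DD(T_k)F^{p\pm}(T_k\otimes T_k)^{-1}$ maps $\cV[u^{\pm1}]$ onto $\cK$.
By \eqref{eq:rankone}, \eqref{eq:theta} and Lemma~\ref{lem:rankone},
\[
 F'=F_k^{0+}\Theta_k(T_k\otimes T_k)G(T_k\otimes T_k)^{-1}
   =F_k^{0-}\cdot(T_k\otimes T_k)G(T_k\otimes T_k)^{-1}.
\]
The first factor satisfies $((s_kp)\pm)$ because $-1<(s_kp)_k<0$. So does the
second, because conjugation by $T_k\otimes T_k$ changes degree $\beta$ into
$s_k\beta$ and does not involve $u$. By uniqueness, $F'=F^{(s_kp)\pm}$.
\end{proof}

\begin{Corollary}\label{cor:real}
Suppose $Q_p=\Z\beta$ with $(\beta,\beta)>0$. Then one of the following holds,
with choices independent of $\bw^1,\bw^2$.
\begin{enumerate}
\item $\Theta^p=1$.
\item There are $k\in I$, a slope $p'$, and a product $g$ of operators
$\sigma_\lambda$, $T_l^{-1}$, such that
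\[
 p'_k=0,\qquad\Theta^{p'}=\Theta_k,\qquad
 \Phi^{p\pm}=g\,\Phi^{p'\pm}(g\otimes g)^{-1}.
\]
\end{enumerate}
In both cases every homogeneous component of $\Theta^p$ and of its inverse is
given by an element of $\U\otimes\U$.
\end{Corollary}

\begin{proof}
If $\pm\beta\notin Q^+$, we have (1) by Lemma~\ref{lem:slope}(1). So let
$\beta\in Q^+$, and use induction on $\hgt\beta$. Choose $k$ with
$(\beta,\alpha_k)>0$. By Lemma~\ref{lem:slope}(2) we may assume $0\le p_k<1$.
If $\beta\in\Z\alpha_k$, then $\Theta^p=(F_k^{p_k+})^{-1}F_k^{p_k-}$. By
Lemma~\ref{lem:rankone} this is $\Theta_k$ if $p_k=0$, and $1$ otherwise.
If $\beta\notin\Z\alpha_k$, then $p_k\ne0$, and Proposition~\ref{prop:refl} allows
us to replace $p$ by $s_kp$. We have $Q_{s_kp}=\Z s_k\beta$. Either
$\pm s_k\beta\notin Q^+$, or $s_k\beta$ is an element of $Q^+$ of smaller height.
This completes the induction. In case (2) we have
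$\Theta^p=(g\otimes g)\Theta_k(g\otimes g)^{-1}$, so the last assertion follows
from Lemma~\ref{lem:basic}(3).
\end{proof}

\section{$\Uli$-module structure in affine type}

Let $\g$ be of affine type with primitive imaginary root $\delta$. The argument
also covers finite type, where we put $\delta=0$. Let
$\Lambda=\{\lambda\in\Z^I\mid\langle\lambda,\delta\rangle=0\}$.

\begin{Lemma}\label{lem:path}
\textup{(1)} For $k\in I$ and $r\in\Z$ there is $\lambda\in\Lambda$ with $\lambda_k=r$.

\textup{(2)} Let $\lambda\in\Lambda$ and $d\ge0$. On vectors whose total depth has
height $\le d$, one passes from $\Phi^{0+}$ to $\Phi^{\lambda+}$ by finitely many
exchanges $\Phi^{p+}\leftrightarrow\Phi^{p-}$, with $p$ as in
Corollary~\ref{cor:real}. The sequence does not depend on $\bw^1,\bw^2$.
\end{Lemma}

\begin{proof}
(1) In affine type we need the coefficients $\delta_l$ $(l\ne k)$ to be coprime.
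One of them equals $1$, unless $k$ is the extending vertex of $E_8^{(1)}$.
In that case $2$ and $3$ occur among them.

(2) On these vectors only degrees $\beta$ with $\hgt\beta\le d$ occur. So
$\Phi^{p\pm}$ depends only on the position of $p$ relative to the locally finite
family of hyperplanes $\langle p,\beta\rangle\in\Z$, where $\beta\in Q^+\setminus0$
and $\hgt\beta\le d$. Choose $p^0$ with small positive coordinates which,
together with $1$, are linearly independent over $\Q$. Then
$\Phi^{p^0\pm}=\Phi^{0+}$ and $\Phi^{(p^0+\lambda)\pm}=\Phi^{\lambda+}$ on our vectors.

Let $p=p^0+s\lambda$ with $0\le s\le1$. If $\beta\in Q_p$ and
$\langle\lambda,\beta\rangle=0$, then $\langle p^0,\beta\rangle\in\Z$, so $\beta=0$.
Thus $\lambda$ embeds $Q_p$ in $\Z$. Where the segment meets a hyperplane, we
therefore have $Q_p=\Z\beta$ with $\langle\lambda,\beta\rangle\ne0$. Then
$\beta\notin\Q\delta$, and so $(\beta,\beta)>0$. The values of $\Phi$ on the two
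sides of this point are $\Phi^{p+}$ and $\Phi^{p-}$.
\end{proof}

\begin{Theorem}\label{thm:affine}
Let $\g$ be of finite or affine type. Then \eqref{eq:Delta} defines a
coassociative comultiplication over $\Z[q,q^{-1}]$ which extends $\Delta_\g$, and
\[
 \Phi^{0+}\colon M(\bw^1)\otimes_{\Z[q,q^{-1}]}M(\bw^2)\longrightarrow
 K^{H_\bw\times\C^*}(\Zl)
\]
is an isomorphism of $\Uli\otimes R(H_\bw)$-modules. For $x\in\Uli$ and $d\ge0$,
a single element of $\Uli\otimes\Uli$ acts as $\Delta(x)$ in all depths of height
$\le d$, for all $\bw^1,\bw^2$.
\end{Theorem}

\begin{proof}
We work with the torus $T$, and put $t=q$ at the end by (a). The map $\Delta$ is
multiplicative by definition, and extends $\Delta_\g$ by Lemma~\ref{lem:slope}(3).
It is enough to prove the last assertion for the generators.

Let $x=e_{k,r}^{(n)}$, and choose $\lambda\in\Lambda$ with $\lambda_k=r$. Put
$J=(\Phi^{0+})^{-1}\Phi^{\lambda+}$. By Lemma~\ref{lem:slope}(2),
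\[
 \Delta(x)=J\,(\sigma_\lambda\otimes\sigma_\lambda)^{-1}\,
 \Delta_\g(e_k^{(n)})\,(\sigma_\lambda\otimes\sigma_\lambda)\,J^{-1}.
\]
The product of the three middle factors lies in $\U\otimes\U$. In depths of
bounded height, $J^{\pm1}$ is a finite product of operators $(\Theta^p)^{\pm1}$ by
Lemma~\ref{lem:path}. Only finitely many components of these act nontrivially
there, and they lie in $\U\otimes\U$ by Corollary~\ref{cor:real}. For
$x=f_{k,r}^{(n)}$, take $\lambda_k=-r$ instead.

It remains to prove coassociativity. By Lemma~\ref{lem:basic}(2), we may regard
$\Phi^{p\pm}$ as an isomorphism
$M(\bw^1)_\fR\otimes M(\bw^2)_\fR\to M(\bw^1+\bw^2)_\fR$. For three weights put
\[
 X^{p\pm}=\Phi^{p\pm}(\Phi^{p\pm}\otimes1)
 \bigl(\Phi^{p\pm}(1\otimes\Phi^{p\pm})\bigr)^{-1}.
\]
This is an automorphism of $M(\bw^1+\bw^2+\bw^3)_\fR$ fixing $[0]$. We must show
that $X^{0+}=1$.

We claim that $X^{p+}=X^{p-}$ for $p$ as in Corollary~\ref{cor:real}. This is
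clear in case (1). In case (2) we have $X^{p\pm}=gX^{p'\pm}g^{-1}$, so we may assume
$p=p'$. By Lemma~\ref{lem:slope}(3), passing from $p+$ to $p-$ multiplies the two
bracketings on the right by the two sides of \eqref{eq:cocycle}. This proves the
claim. By Lemma~\ref{lem:path}, $X^{0+}=X^{\lambda+}$ for every $\lambda\in\Lambda$.
By Lemma~\ref{lem:slope}(2),(3) and the coassociativity of $\Delta_\g$, the
operator $X^{\lambda+}$ commutes with $f_{k,-\lambda_k}$. So $X^{0+}$ commutes with
all $f_{k,r}$, and it is the identity by (d).
\end{proof}

For $s\in H_\bw$ and $\varepsilon\in\C^*$, let $M(s,\varepsilon)$ be the
specialization of $M(\bw)$ at $(s,\varepsilon)$. We allow $\varepsilon$ to be a
root of unity.

\begin{Corollary}\label{cor:VV}
Let $\g$ be of affine type. Suppose that
$\alpha/\alpha'\notin\{\varepsilon^n\mid n\ge2\}$ for all eigenvalues $\alpha$ of
$s^1\in H_{\bw^1}$ and $\alpha'$ of $s^2\in H_{\bw^2}$. Then
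$M(s^1\oplus s^2,\varepsilon)\cong M(s^1,\varepsilon)\otimes M(s^2,\varepsilon)$.
\end{Corollary}

\begin{proof}
We argue as at the end of \cite[\S6]{Na-tensor}. In affine type $m(h)+1\ge0$.
So at a point fixed by $(s^1\oplus s^2,\varepsilon)$, the map
$jB_{h_n}\cdots B_{h_1}i$ divides eigenvalues by some $\varepsilon^a$ with $a\ge2$.
By (b) and the hypothesis, this map vanishes at the fixed points of $\Zl$. Hence
$\Zl$ and $\La(\bw)$ have the same fixed points. By localization,
$M(\bw)\to K(\Zl)$ specializes to an isomorphism. Now apply
Theorem~\ref{thm:affine}.
\end{proof}

\section{The simply-laced case over $\Q(q)$}

In this section the graph has no multiple edge, so $T=\C^*$. All modules and
tensor products are taken over $\Q(q)$. Put $F=F^{0+}$ and $G=F^{-1}$. For
$\beta\ne0$, the expansions of $F_\beta$ and $G_\beta$ at $0$ contain only positive
powers of $u$. Their expansions at $\infty$ contain only nonpositive powers.
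We say that an operator \emph{preserves} a subspace if all coefficients of both
expansions do. The operators $\DD(x)$ preserve every tensor product of
$\U$-submodules.

\begin{Lemma}\label{lem:natural}
Let $\mathbf M^1,\mathbf M^2$ be finite direct sums of universal standard modules,
and let $P^a\subset\mathbf M^a$ be $\U$-submodules. Then $F$ and $G$ preserve
$P^1\otimes P^2$.
\end{Lemma}

\begin{proof}
By unipotence, $F$ preserves a subspace if and only if $G$ does. Since
$P^1\otimes P^2=(P^1\otimes\mathbf M^2)\cap(\mathbf M^1\otimes P^2)$, it is enough to
treat $M(\bw^1)\otimes P^2$ and $P^1\otimes M(\bw^2)$. In both cases we use
induction on $\beta\ne0$.

Let $y=\rho[0]\otimes m$ with $\rho\in R(H_{\bw^1})$ and $m\in P^2$. Let $x$ be a
monomial in the $f_{k,r}$ of weight $-\bv$. Since $Fy=y$, the vector $G\DD(x)y$ is
a Laurent polynomial. Its component with first depth $\bv-\beta$ is
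\[
 u^aG_\beta(x\rho[0]\otimes m)+\sum_{\beta'<\beta}G_{\beta'}y_{\beta'},
\]
where $a\in\Z$ and the $y_{\beta'}$ are components of $\DD(x)y$. By induction, the
sum has both expansions in $M(\bw^1)\otimes P^2$. Modulo this subspace, the two
expansions of $G_\beta(x\rho[0]\otimes m)$ are therefore the same Laurent
polynomial. They have no power of $u$ in common, so both vanish. The vectors
$x\rho[0]$ span $M(\bw^1)$ by (d). This settles the first case.

Now let $y\in P^1\otimes M(\bw^2)$ have second depth $\bv$. Let $x$ be a monomial in
the $e_{k,r}$ of weight $\bv+\beta$, and let $\operatorname{pr}$ be the projection
to second depth $0$. Since $\operatorname{pr}G=\operatorname{pr}$, the vector
$\operatorname{pr}\DD(x)Fy$ is a Laurent polynomial. It equals
$(1\otimes x)F_\beta y$ plus terms obtained by applying components of $\DD(x)$ to
the $F_{\beta'}y$ with $\beta'<\beta$. As before, all coefficients of
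$(1\otimes x)F_\beta y$ vanish modulo $P^1\otimes M(\bw^2)$. By
Lemma~\ref{lem:basic}(2), no nonzero vector of $M(\bw^2)$ of depth $\bv+\beta$ is
killed by all such $x$. Hence the coefficients of $F_\beta y$ lie in
$P^1\otimes M(\bw^2)$.
\end{proof}

\begin{Theorem}\label{thm:field}
If the graph has no multiple edge, then $(\mathrm P_{\Q(q)})$ holds, with the
comultiplication \eqref{eq:Delta} and the isomorphism $\Phi^{0+}$.
\end{Theorem}

\begin{proof}
Take finitely many vectors $m^1_n\otimes m^2_n\in M(\bw^1_n)\otimes M(\bw^2_n)$. Put
$m^a=(m^a_n)_n\in\bigoplus_nM(\bw_n^a)$ and $P^a=\U m^a$. By
Lemma~\ref{lem:natural}, the Laurent polynomial $G\DD(x)F$ preserves
$P^1\otimes P^2$. Hence so does its value $\Delta(x)$ at $u=1$. Thus
$\Delta(x)(m^1\otimes m^2)\in(\U\otimes\U)(m^1\otimes m^2)$, as required.
\end{proof}

\section{Counterexamples in indefinite type}\label{sec:negative}

In this section $\g$ is indefinite and we use the action $t=q$. We specialize $q$
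to an element $\varepsilon$ of an algebraically closed field $\Bbbk$ of
characteristic $0$. All $K$-groups are understood to be specialized in this way.
We write $K^{\C^*}$ when the framing torus is omitted.

\begin{Lemma}\label{lem:config}
There are distinct vertices $0,k$, an element $\nu\in Q^+$ with $\nu_0=1$ and
$(\alpha_k,\nu)\ne0$, and $\varepsilon$ with $\varepsilon^2\ne1$, such that the
following hold for $S=\M(\nu,\Lambda_0)$ and $L=\La(\nu,\Lambda_0)$.
\begin{enumerate}
\item $\M(\bv,\Lambda_0)=\La(\bv,\Lambda_0)$ for all $\bv<\nu$.
\item $\pi$ is injective on $S\setminus L$.
\item The ring $K^{\C^*}(S\setminus L)$ is a nonzero product of copies of $\Bbbk$.
\end{enumerate}
If there is a multiple edge, one can take $\varepsilon=q\in\overline{\Q(q)}$.
\end{Lemma}

\begin{proof}
Suppose vertices $0,1$ are joined by $b\ge2$ edges. Put $\nu=\alpha_0+\alpha_1$ and
$\varepsilon=q$. If $b\ge3$, take $k=1$. If $b=2$, there is a third vertex adjacent
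to $0$ or $1$, and we take it as $k$. The variety $S$ is $T^*\PP^{b-1}$, with zero
section $L$, and (1), (2) are clear. The ring $K^{\C^*}(S)$ is the ring of functions
on the $b$ fixed points of $L$, which are indexed by the arrows $h\colon0\to1$.
The image of $K^{\C^*}(L)$ is generated by the Euler class of the normal bundle.
At the point $h$, the normal coordinates $B_{\overline h}B_{h'}$ $(h'\ne h)$ have
weights $2+m(h')-m(h)$. One of these is $0$ unless $m(h)$ is minimal. So the
quotient ring is $\Bbbk^{b-1}$.

Suppose there is no multiple edge. The graph contains a full subgraph of affine
type: take a shortest cycle, or an affine subtree if there is no cycle. This
subgraph is proper, so some vertex $k$ outside it is adjacent to it. Let $0$ be
an extending vertex and $\nu$ the primitive imaginary root of the subgraph. For
$0<\bv<\nu$, a nonempty $\M(\bv,\Lambda_0)$ has dimension $2v_0-(\bv,\bv)\le0$,
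which gives (1). By \cite{Kr}, $S$ is the minimal resolution of $\C^2/\Gamma$, where
$\Gamma\subset\mathrm{SL}_2(\C)$ is finite with $|\Gamma|\ge3$. The $\C^*$-action is
induced by scalar multiplication. This gives (2). Before specialization, the ring
in (3) is
\[
 K^{\Gamma\times\C^*}(\C^2\setminus0)=R(\Gamma)[q,q^{-1}]/(1-q[\C^2]+q^2).
\]
Take $\Bbbk=\C$, and let $\varepsilon$ be an eigenvalue of an element of $\Gamma$
other than $\pm1$. The specialized ring is the ring of functions on the nonempty
set of conjugacy classes with trace $\varepsilon+\varepsilon^{-1}$.
\end{proof}

Let $N$ be the kernel of $K^{\C^*}(L)\to K^{\C^*}(S)$. By the perfect pairing in (a),
it is dual to the cokernel $K^{\C^*}(S\setminus L)$ as a $K^{\C^*}(S)$-module. So $N$
has a basis $n_1,\dots,n_d$ of eigenvectors of $K^{\C^*}(S)$, with $d\ge1$. Write
$R(H_{\Lambda_0})\otimes\Bbbk=\Bbbk[a^{\pm1}]$.

\begin{Lemma}\label{lem:sub}
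The submodule $P_c\subset M(\Lambda_0)$ generated by $\Bbbk[a^{\pm1}]n_c$ is zero in
depths $\bv<\nu$, and equals $\Bbbk[a^{\pm1}]n_c$ in depth $\nu$.
\end{Lemma}

\begin{proof}
It lies in the kernel of the module homomorphism
$M(\Lambda_0)\to K(\M(\Lambda_0))$. This kernel vanishes in depths $\bv<\nu$ by
Lemma~\ref{lem:config}(1). An element of $\Uli$ of weight $0$ acts in depth $\nu$
through a class on $S\times_{\M_0}S$. By Lemma~\ref{lem:config}(2), this variety is
the union of the diagonal and $L\times L$. A class on the diagonal preserves
$\Bbbk[a^{\pm1}]n_c$. By the K\"unneth formula, a class on $L\times L$ acts as a sum
of operators $y\mapsto\langle y',y\rangle y''$ with $y',y''\in K(L)$. These kill
$n_c$, since the pairing depends only on the image of $y$ in $K(S)$.
\end{proof}

Now take $\bw^1=\bw^2=\Lambda_0$, with equivariant parameters $a,b$. Put
$\Zl_\nu=\Zl\cap\M(\nu,2\Lambda_0)$.

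\begin{Lemma}\label{lem:jordan}
The kernel $\mathcal N$ of $K(\Zl_\nu)\to K(\M(\nu,2\Lambda_0))$ is free of rank $2d$
over $\Bbbk[a^{\pm1},b^{\pm1}]$. Some coefficient of $p_k^+(z)$ is not diagonalizable
on $\mathcal N/(a-1,b-1)\mathcal N$.
\end{Lemma}

\begin{proof}
We have $\dim V_0=1$, and $W=W_0$ has dimension $2$. The trace of the moment map
equation gives $ij=0$, and stability gives $j\ne0$. The remaining conditions
involve only $B$ and are those defining $S$. Hence
\[
 \M(\nu,2\Lambda_0)=T^*\PP^1\times S.
\]
Here $V_0$ is the tautological line bundle of the first factor, and each
$V_l\otimes V_0^*$ is pulled back from the second. By (b), $\Zl_\nu=Z\times L$, where
$Z$ is the union of $\PP^1$ and the fiber $E$ over the point $o=\{\Ima j=W^2\}$.
The module $K(Z)$ has the basis $[\cO_{\PP^1}],[\cO_E]$. It injects into
$K(T^*\PP^1)$ by localization with respect to $H_\bw$. Therefore
$\mathcal N=K(Z)\otimes_\Bbbk N$.

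Put $a=b=1$. The $W^1$-component of $j$ vanishes on $\PP^1$ exactly at $o$. So there
is $\kappa\in\Bbbk^*$ with
\[
 (1-\kappa^{-1}V_0)[\cO_{\PP^1}]=[\cO_o]=(1-\varepsilon^{\pm2})[\cO_E],\qquad
 (1-\kappa^{-1}V_0)[\cO_E]=0.
\]
Since $\varepsilon^2\ne1$, the bundle $V_0$ acts as $\kappa(1+\eta)$ with $\eta\ne0$ and
$\eta^2=0$.

Since $W_k=0$, we have $C_k=V_0\otimes C$, where $C$ is a class on $S$ of rank
$-(\alpha_k,\nu)\ne0$. The eigenvalue $\phi(z)$ of $\Wedge_{-1/z}C$ on $n_1$ is a
rational function of order $-\rank C$ at $z=0$, because determinants are
invertible. In particular it is not constant. On $K(Z)\otimes n_1$, the series
$p_k^+(z)$ acts as
\[
 \phi(z/V_0)=\phi(z/\kappa)-(z/\kappa)\,\phi'(z/\kappa)\,\eta .
\]
The second term is nonzero, which proves the assertion.
\end{proof}

\begin{Theorem}\label{thm:negative}
If $\g$ is indefinite, then $(\mathrm P_{\Z[q,q^{-1}]})$ fails. If in addition the
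graph has a multiple edge, then $(\mathrm P_{\Q(q)})$ fails. In both cases the
failure occurs for $\bw^1=\bw^2$ equal to a fundamental weight.
\end{Theorem}

\begin{proof}
Suppose we have a comultiplication and an isomorphism
$\Phi\colon M(\Lambda_0)\otimes M(\Lambda_0)\to K(\Zl)$. It preserves weights.
Specialize $q$ to the element $\varepsilon$ of Lemma~\ref{lem:config}. By
Definition~\ref{def:P}, the subspaces $P_c\otimes M(\Lambda_0)$ and
$M(\Lambda_0)\otimes P_c$ are submodules. By Lemma~\ref{lem:sub}, they vanish in
depths $\bv<\nu$. In depth $\nu$ they are free of rank one, generated by
$n_c\otimes[0]$ and $[0]\otimes n_c$ respectively. So the $2d$ vectors
\[
 \Phi(n_c\otimes[0]),\qquad\Phi([0]\otimes n_c)\qquad(1\le c\le d)
\]
are singular, and are eigenvectors of $p_k^+(z)$. By Lemma~\ref{lem:basic}(1) they
lie in $\mathcal N$. They are part of a basis of $K(\Zl_\nu)$, and $\mathcal N$ has
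rank $2d$. Hence they form a basis of $\mathcal N$. Then all coefficients of
$p_k^+(z)$ are diagonalizable on $\mathcal N/(a-1,b-1)\mathcal N$. This contradicts
Lemma~\ref{lem:jordan}.
\end{proof}

\begin{Remark}
The singular vectors $n_c$ also exist in affine type. There $\nu=\delta$ and
$(\alpha_k,\delta)=0$ for all $k$, so the last step of Lemma~\ref{lem:jordan} does not
apply. This agrees with Theorem~\ref{thm:affine}.
\end{Remark}

\section{General case}\label{sec:general}

Let $\Zl(\bw^1;\dots;\bw^N)$ be the variety of \cite[\S7]{Na-tensor}. It is defined as
in (b), with the condition that every $jB_{h_n}\cdots B_{h_1}i$ maps $W^c$ into
$\bigoplus_{c'>c}W^{c'}$ for all $c$.

\begin{Theorem}\label{thm:general}
In the situations of Theorems~\ref{thm:affine} and~\ref{thm:field}, over
$\Z[q,q^{-1}]$ and $\Q(q)$ respectively, we have an isomorphism
\[
 K^{H_\bw\times\C^*}(\Zl(\bw^1;\dots;\bw^N))\cong
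 M(\bw^1)\otimes\bigl(M(\bw^2)\otimes(\cdots\otimes M(\bw^N))\bigr)
\]
of $\Uli\otimes R(H_\bw)$-modules. In the first situation the brackets may be omitted.
\end{Theorem}

\begin{proof}
We again work with $T$. Put $X=\Zl(\bw^2;\dots;\bw^N)$ and $\bw'=\bw^2+\dots+\bw^N$.
The variety $\Zl(\bw^1;\dots;\bw^N)$ is the attracting set of $\La(\bw^1)\times X$ for
the decomposition $W^1\oplus(W^2\oplus\dots\oplus W^N)$. In \S\ref{sec:lattice} we used
only the following about the second factor. It is free and satisfies the K\"unneth
formula, it is stable under $\U$ and line bundles, and it is simple over $\fR$.
The module $K(X)$ has these properties, by its stratification and because
$K(X)_\fR=M(\bw')_\fR$. So \S\ref{sec:lattice} gives an isomorphism
\[
 M(\bw^1)\otimes K(X)\to K(\Zl(\bw^1;\dots;\bw^N)).
\]
The lattice $\cK$ for $X$ contains the one for $\La(\bw')$, and both have unipotent
bases. Hence they coincide over $\fR[u^{\pm1}]$. By the uniqueness in
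Proposition~\ref{prop:stab}, the isomorphism above agrees over $\fR$ with $\Phi^{0+}$
for the pair $(\bw^1,\bw')$. So it is a module homomorphism for $\Delta$. The theorem
follows by induction on $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{Quantum affine algebras at roots of
unity}, Represent. Theory \textbf{1} (1997), 280--328.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem{GTL} S.~Gautam and V.~Toledano Laredo, \emph{Meromorphic tensor equivalence
for Yangians and quantum loop algebras}, Publ. Math. IH\'ES \textbf{125} (2017), 267--337.

\bibitem{GTLW} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, \emph{The meromorphic
$R$-matrix of the Yangian}, Progr. Math. \textbf{340}, Birkh\"auser, 2021.

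\bibitem{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt, \emph{Coproduct for Yangians of
affine Kac-Moody algebras}, Adv. Math. \textbf{338} (2018), 865--911.

\bibitem{He} D.~Hernandez, \emph{Representations of quantum affinizations and fusion
product}, Transform. Groups \textbf{10} (2005), 163--200.

\bibitem{KT} S.~Khoroshkin and V.~Tolstoy, \emph{Twisting of quantum (super)algebras.
Connection of Drinfeld's and Cartan-Weyl realizations for quantum affine algebras},
arXiv:hep-th/9404036.

\bibitem{Kr} P.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler
quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem{Laurie} D.~Laurie, \emph{Tensor products, $q$-characters and $R$-matrices for
quantum toroidal algebras}, arXiv:2503.08839.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology},
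Ast\'erisque \textbf{408} (2019).

\bibitem{Na-qaff} H.~Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem{Na-tensor} H.~Nakajima, \emph{Quiver varieties and tensor products},
Invent. Math. \textbf{146} (2001), 399--449; arXiv:math/0103008.

\bibitem{Na-II} H.~Nakajima, \emph{Quiver varieties and tensor products, II},
arXiv:1207.0529.

\bibitem{Ne1} A.~Negu\c t, \emph{Quantum loop groups and $K$-theoretic stable
envelopes}, arXiv:2303.12041.

\bibitem{Ne2} A.~Negu\c t, \emph{A new new coproduct on quantum loop algebras},
arXiv:2602.01130.

\bibitem{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative
geometry}, arXiv:1512.07363.

\bibitem{Ok2} A.~Okounkov, \emph{Inductive construction of stable envelopes},
Lett. Math. Phys. \textbf{111} (2021).

\bibitem{OS} A.~Okounkov and A.~Smirnov, \emph{Quantum difference equation for Nakajima
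varieties}, Invent. Math. \textbf{229} (2022), 1203--1299.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Standard modules of quantum affine
algebras}, Duke Math. J. \textbf{111} (2002), 509--533.

\bibitem{Zhu1} T.~Zhu, \emph{Maulik-Okounkov quantum loop groups and Drinfeld double of
preprojective $K$-theoretic Hall algebras}, arXiv:2511.02161.

\bibitem{Zhu2} T.~Zhu, \emph{Quantum dynamical Weyl groups from quantum loop groups of
arbitrary shuffle type}, arXiv:2606.14262.

\end{thebibliography}
\end{document}
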